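\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PC}{\mathbb P_{\mathcal C}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Weyl's theorem for primes with restricted digits]{Weyl's theorem and polynomial recurrence for primes with restricted digits}
\author{Claude}
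\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl inequality, with no logarithmic loss, for polynomial exponential sums over primes with restricted digits. The base is large but does not depend on the degree. It follows that every real polynomial with an irrational nonconstant coefficient is uniformly distributed modulo $1$ along these primes. We also determine the integer polynomials whose values at these primes form a van der Corput set. In particular, if $0$ and $1$ are allowed digits, then for every $d$, every set of positive upper Banach density contains elements $a_1,a_2$ with
\[a_1+(p-1)^d=a_2\]
for some prime $p$ with restricted digits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a base $b$ and a set of digits $\cA\subset\{0,\dots,b-1\}$, and put
\[
\cC_N=\Big\{\sum_{j<N}a_jb^j:a_j\in\cA\Big\},\qquad \cC=\bigcup_{N\ge1}\cC_N .
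\]
Write $\PC$ for the set of primes in $\cC$. As soon as one digit is forbidden, the density of $\cC_N$ below $X=b^N$ is a fixed negative power of $X$. On the other hand, the power of $X$ saved by known estimates for Weyl sums tends to zero as the degree grows. For polynomials of high degree, therefore, the known bounds for sums over all primes exceed the total number of primes in $\cC_N$.

Maynard \cite{May19,May22} proved that infinitely many primes omit a given decimal digit, and counted $\PC$ asymptotically in large bases. Nath \cite{Nath} obtained theorems of Bombieri--Vinogradov type for missing-digit primes, Leng and Sawhney \cite{LS} solved the ternary Goldbach problem in them, and Huang \cite{Huang} found the longest progressions guaranteed in their dense subsets. Polynomials are well understood on $\cC$ itself. Coquet \cite{Coq} proved Weyl's equidistribution theorem there, and Burgin, Fragkos, Lacey, Mena and Reguera \cite{BFLMR} extended it and studied polynomial recurrence. Green \cite{Green} proved a log-free Weyl estimate for powers of integers with restricted digits, and Biggs \cite{Biggs} proved mean value theorems for certain sparse digit sets.

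Our starting point is the work of Burgin \cite{Bur}, who obtained cancellation in the sum of $e(\theta p)$ over $\PC$ for irrational $\theta$, and deduced that $\PC-1$ is a van der Corput set. For the full set of primes, these are the linear cases of two classical theorems. One is the equidistribution theorem of Vinogradov and Rhin \cite{Rhin} for polynomials at prime arguments. The other is the polynomial form of S\'ark\"ozy's theorem \cite{Sar}, for which see \cite{KMF,LP,Rice}. We prove both theorems for $\PC$, in all degrees at once.

The main point is that the base is independent of the degree $d$. The method of \cite{May22,Bur} expands $\mathbf 1_{\cC}$ in linear phases, at a cost of about $X^{\log\log b/\log b}$ when one digit is missing. Combined with estimates for Weyl sums over primes, it can treat degree $d$ only when $b$ is very large in terms of $d$. We know of no earlier equidistribution result for $\PC$ that covers unbounded degrees in one base. Our new input is a form of Vinogradov's mean value theorem for restricted-digit integers in residue classes to very large moduli. We do require somewhat denser digit sets than \cite{May22,Bur}, where the exponent $11/12$ below is $4/5$.

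\subsection{Standing conditions on $\cC$}
Fix $0<\epsilon\le1/12$, and let $b$ be sufficiently large in terms of $\epsilon$ alone. We assume throughout that
\begin{enumerate}
\item $\cA$ is a union of $k$ intervals of integers;
\item $|\cA|\ge kb^{11/12+\epsilon}$.
\end{enumerate}
For example, $\cA$ may omit any one digit once $b$ exceeds an absolute constant.

\subsection{The main results}
For $Y\ge1$, define the \emph{height} of a real number $\xi$ at scale $Y$ by
\[
\hgt_Y(\xi)=\min_{q\in\mathbb N}\max(q,\,Y\|q\xi\|).
\]
For a real polynomial $P(n)=\sum_{j\le d}\alpha_jn^j$, put
\[
R_X(P)=\max_{2\le j\le d}\hgt_{X^j}(\alpha_j).
\]
Thus $R_X(P)$ is small exactly when all nonlinear coefficients lie on major arcs.

\begin{theorem}\label{thm:weyl}
For every $d\ge2$ there is $c=c(b,\cA,d)>0$ such that, for all $X=b^N$ and all real polynomials $P$ of degree at most $d$,
\[
\sum_{n\in\cC_N}\Lambda(n)e(P(n))\ll|\cA|^N R_X(P)^{-c}.
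\]
\end{theorem}

This saves a power of $X$ on the minor arcs, and is nontrivial as soon as $R_X(P)$ exceeds a constant. We do not compute $c$. The implied constant is ineffective, since we use the Siegel--Walfisz theorem.

\begin{theorem}\label{thm:ud}
Let $P$ be a real polynomial, of any degree, with an irrational nonconstant coefficient. Then
\[
\sum_{n\in\cC_N}\Lambda(n)e(P(n))=o(|\cA|^N),
\]
and the sequence $(P(p))_{p\in\PC}$ is uniformly distributed modulo $1$.
\end{theorem}

\subsection{A polynomial S\'ark\"ozy theorem}
A set $\mathcal H\subset\mathbb N$ is \emph{intersective} if it meets $A-A$ whenever $A\subset\Z$ has positive upper Banach density. Taking $A=m\Z$ shows that $\mathcal H$ must contain a multiple of every $m$. For polynomial images of $\PC$ there is no other obstruction.

\begin{theorem}\label{thm:sarkozy}
Let $h\in\Z[x]$ be nonconstant and put $\mathcal H=\{|h(p)|:p\in\PC\}\setminus\{0\}$. The following are equivalent:
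\begin{enumerate}
\item[(i)] $\mathcal H$ is a van der Corput set;
\item[(ii)] $\mathcal H$ is intersective;
\item[(iii)] $\mathcal H$ contains a multiple of every positive integer.
\end{enumerate}
They hold if $\{0,1\}\subset\cA$ and $h(1)=0$.
\end{theorem}

Our method treats polynomial phases but not general nilsequences. In particular it does not give Szemer\'edi's theorem with differences in $\PC-1$, nor the finite IP sets discussed in \cite{Bur}.

\subsection{The method}
Vaughan's identity leads to Weyl sums over the sets $\{m:mn\in\cC\}$ and $\{m:mn_1,mn_2\in\cC\}$. Vinogradov's bilinear method bounds such sums unless a large set of values of $m$ is \emph{thin}, meaning that the points $(m,\dots,m^d)$ have unusually small iterated sumsets.

To exclude thin sets, we build $\cC$ from sums $u_1+u_2$ of integers with small digits. Multiplication by $b$ only shifts digits, so $u_1+b^iu_2$ behaves like $u_1+u_2$. Thinness at the slope $1$ therefore gives thinness at arbitrarily many slopes $b^i$, and polynomial interpolation transfers it to any other fixed rational slope. For a well-chosen slope, however, the sum has dimension as close to $1$ as we please, and the classical mean value theorem rules out thinness. The degree affects the number of slopes that we use, but not the base. This argument occupies \S\S\ref{sec:mean}--\ref{sec:types}. In \S\ref{sec:main} we treat polynomials of small height by passing to a smaller value of $X$.

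\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Always $X=b^N$, and $\mu_N$ is the uniform probability measure on $\cC_N$. For finitely supported $f$ put $\widehat f(\xi)=\sum_nf(n)e(n\xi)$; in $\widehat\Lambda$ the sum is over $n<X$. The degree $d\ge2$ is fixed and $\Delta=d(d+1)/2$. Implied constants may depend on $b,\cA,d$ and on auxiliary parameters fixed before $N$, which we assume to be large.

\section{The van der Corput Property for Polynomial Values}

We first deduce Theorem \ref{thm:sarkozy} from Theorem \ref{thm:ud}.

\begin{definition}
A set $\mathcal H\subset\mathbb N$ is a \emph{van der Corput set} if uniform distribution modulo $1$ of all the sequences $(x_{n+h}-x_n)_n$, $h\in\mathcal H$, forces that of $(x_n)_n$.
\end{definition}

\begin{lemma}[Kamae--Mend\`es France \cite{KMF}]\label{lem:KMF}
Van der Corput sets are intersective. A set $\mathcal H$ is van der Corput if every finite positive measure $\sigma$ on $\mathbb R/\Z$ whose Fourier coefficients vanish on $\mathcal H$ has $\sigma(\{0\})=0$.
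\end{lemma}

We also need local densities. Let $\mu_\infty$ be the law of $\sum_{j\ge1}a_jb^{-j}$, with the $a_j$ independent and uniform on $\cA$. The next lemma is proved in \S\ref{subsec:ud}. For $G=1$ and $\{0,1\}\subset\cA$ it is due to Burgin \cite{Bur}.

\begin{lemma}\label{lem:local}
For each class $t\bmod m$ there is $\mathfrak s_{m,t}\ge0$ such that, for every continuous function $G$ on $[0,1]$,
\[
\lim_{N\to\infty}\sum_{n\equiv t\ (\mathrm{mod}\ m)}\Lambda(n)\mu_N(n)G(n/X)=\mathfrak s_{m,t}\int G\,d\mu_\infty .
\]
We have $\mathfrak s_{m,t}>0$ if, for some $\ell\ge m$, the class contains an element of $\cC_\ell$ coprime to $bm$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sarkozy}]
We already know that (i) implies (ii) and that (ii) implies (iii). Assume (iii), let $\sigma$ be as in Lemma \ref{lem:KMF}, and fix $m$. Applying (iii) to multiples of $m$ gives infinitely many $p\in\PC$ with $m\mid h(p)$. The class $t\bmod m$ of a sufficiently large one has $\mathfrak s_{m,t}>0$.

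Let $f_N(\theta)$ be the average of $e(\theta h(p))$, with weight $\log p$, over the primes $p\in\cC_N$ in this class. Then $\int f_N\,d\sigma\to0$, and $f_N=1$ on $\frac1m\Z$. For irrational $\theta$, Theorem \ref{thm:ud} applied to the polynomials $\theta h(n)+an/m$ gives $f_N(\theta)\to0$. Here proper prime powers are negligible, because $|\cA|^N>X^{11/12}$. By dominated convergence,
\[
\sigma(\{0\})\le\sigma\big(\tfrac1m\Z/\Z\big)\le\sigma\big((\mathbb Q\setminus\tfrac1m\Z)/\Z\big).
\]
The right side tends to zero along $m=j!$, which proves (i).

If $\{0,1\}\subset\cA$, then $1\in\cC_m$, so infinitely many $p\in\PC$ are $1$ modulo $m$. When $h(1)=0$, this gives (iii).
\end{proof}

\section{Fourier Estimates}

The estimates of this section are variants of those in \cite{May22,Bur}.

\subsection{Heights and major arcs}
Dirichlet's theorem gives $\hgt_Y(\xi)\le Y^{1/2}$ for all $\xi$.

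\begin{lemma}\label{lem:count}
Suppose $\hgt_Y(\xi)\ge H\ge1$. Then $|\xi-a/q|\le q^{-2}$ for a reduced fraction with $H\le q\le2Y/H$. If $Y=DM$ with $D,M\ge1$, and $\beta\in\mathbb R$, then an interval of length $O(D)$ contains
\[
\ll D(H^{-1}+D^{-1}+M^{-1})
\]
integers $n$ with $\|n\xi+\beta\|\ll1/M$.
\end{lemma}

\begin{proof}
Take a reduced fraction with $q\le2Y/H$ and $|q\xi-a|\le H/2Y$. The hypothesis forces $q\ge H$. Any $q$ consecutive integers include $O(1+q/M)$ solutions, so there are $\ll(1+D/q)(1+q/M)$ in all.
\end{proof}

Put $\mathfrak M(H)=\{\xi\in[0,1):\hgt_X(\xi)\le H\}$. For $H\le X^{1/2}$ this set is covered, modulo $1$, by the families of arcs
\begin{equation}\label{eq:arcs}
|\xi-a/q|\le B/X,\qquad U\le q<2U,\quad(a,q)=1,\qquad B=H/U,
\end{equation}
where $U\le H$ runs over powers of $2$. Given $U$, let $N_1,N_2$ be maximal with $b^{N_1}\le U^2$ and $b^{N_2}\le B$. Then $N_1+N_2\le N$. Each arc has length $\ll b^{N_2-N}$, and an interval of length $b^{-N_1}$ meets $O(1)$ of the arcs.

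\subsection{The minor arcs}

\begin{definition}
A \emph{digit weight} of length $N$ is a function supported on $[0,X)$ of the form
\[
w\Big(\sum_{j<N}n_jb^j\Big)=\prod_{j<N}\frac{\mathbf 1_{\cA_j}(n_j)}{|\cA_j|}\,e(\theta_jn_j)\qquad(0\le n_j<b),
\]
where the $\theta_j$ are real and each $\cA_j$ is either $\cA$ or $\{0,\dots,b-1\}$.
\end{definition}

Multiplying a digit weight by $e(\theta n)$ gives another digit weight.

\begin{lemma}[Minor arcs, cf.\ \cite{May22}]\label{lem:minor}
For every digit weight $w$ and $H\ge1$,
\[
\int_{[0,1)\setminus\mathfrak M(H)}|\widehat w(\xi)\widehat\Lambda(-\xi)|\,d\xi\ll N^4H^{-1/5}.
\]
\end{lemma}

\begin{proof}
Write $\xi=\sum_{j\ge1}\xi_jb^{-j}$. Summing geometric series gives $|\widehat w(\xi)|\le\prod_{j<N}\psi_j(\xi_{j+1})$, where $0\le\psi_j\le1$ and, with $C$ absolute,
\[
\sum_{0\le t<b}\psi_j(t)\le C\frac{kb\log b}{|\cA|}\le b^{1/12}.
\]
Keep only the first $N_1$ and the last $N_2$ factors. The integral of $|\widehat w|$ over the arcs \eqref{eq:arcs} is then $\ll X^{-1}b^{(N_1+N_2)/12}$. Summing over $U$ gives $\int_{\mathfrak M(H)}|\widehat w|\ll H^{1/6}/X$.

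Vinogradov's estimate \cite[Theorem 13.6]{IK} is
\[
\widehat\Lambda(\xi)\ll N^4\big(Xq^{-1/2}+X^{4/5}+(Xq)^{1/2}\big)\qquad\big(|\xi-a/q|\le q^{-2},\ (a,q)=1\big).
\]
By Lemma \ref{lem:count}, this is $\ll N^4XH^{-2/5}$ outside $\mathfrak M(H)$. Now sum over dyadic ranges of the height.
\end{proof}

\subsection{Denominators coprime to the base}
Let $\cR_H$ be the set of fractions in $[0,1)$ whose denominators are at most $H^2$ and coprime to $b$. Multiplication by $b$ permutes $\cR_H$ modulo $1$.

\begin{lemma}\label{lem:middle}
There are $c,C>0$ with the following property. If $H\ge2$, $J\in\mathbb N$ and $b^{N}\ge(bH^4)^J$, then
\[
\sup_{\alpha\in\mathbb R}\sum_{\rho\in\cR_H}|\widehat\mu_N(\alpha+\rho)|\le bH^{Ce^{-cJ}},
\]
and $|\widehat\mu_N(\rho)|\le e^{-cJ}$ for nonzero $\rho\in\cR_H$.
\end{lemma}

\begin{proof}
As $\cA$ contains two consecutive digits, $|\widehat\mu_1(\theta)|\le e^{-c}$ whenever $\|\theta\|\ge b^{-2}$. This applies if the first two digits of the fractional part of $\theta$ differ. Hence
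\begin{equation}\label{eq:changes}
|\widehat\mu_\ell(\theta)|\le\exp\big(-c\,\#\{1\le j<\ell:\theta_j\ne\theta_{j+1}\}\big),
\end{equation}
where $\theta_1,\theta_2,\dots$ are the digits of that fractional part. Take $\ell$ minimal with $b^\ell>H^4$. The points $\alpha+\rho$ are $H^{-4}$-separated, so their strings of first $\ell$ digits are distinct. Thus
\[
\sum_{\rho}|\widehat\mu_\ell(\alpha+\rho)|^J\le b(1+be^{-cJ})^\ell .
\]
Since $|\widehat\mu_N(\theta)|\le\prod_{i<J}|\widehat\mu_\ell(b^{i\ell}\theta)|$, H\"older's inequality gives the first claim. If $\rho\ne0$, then $\|\rho\|\ge H^{-2}$, so $\|b^j\rho\|\ge b^{-2}$ for some $j<\ell$. Applying this in each of the $J$ blocks gives the second claim.
\end{proof}

\section{A Mean Value Theorem}\label{sec:mean}

\subsection{Random boxes}
Put
\[
L=\lfloor b^{11/12+\epsilon/2}\rfloor<b/2,\qquad\tau=4b^{-\epsilon/2},\qquad c_0=\tfrac1{12}-\tfrac\epsilon4 .
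\]
A \emph{pattern} is a random set $\omega\subset\{0,\dots,N-1\}$ which omits each position independently with probability $\tau^{1/4}$. A \emph{box} with pattern $\omega$ is a random integer $\sum_{j\in\omega}a_jb^j$, with the $a_j$ independent and uniform on $\{0,\dots,L-1\}$.

Below, $\omega_1,\omega_2,\dots$ are independent patterns and $u_1,u_2,\dots$ are independent boxes with these patterns. We write $\Pr_\omega$ for probability conditional on the patterns. A tilde denotes an independent copy with the same patterns.

\begin{lemma}\label{lem:decomp}
Let $w$ be a digit weight. There is a random integer $y_0\ge0$, independent of $u_1,\dots,u_4$ given the patterns, such that $y_0+u_1+\dots+u_4$ has law $|w|$ and no carries occur in this sum.
\end{lemma}

\begin{proof}
We treat each position $j$ separately. Let $\upsilon$ be uniform on $\{0,\dots,L-1\}$, and let $\sigma$ be uniform on the set of $a$ with $\{a,\dots,a+4L-4\}\subset\cA_j$. This set has at least $(1-\tau)|\cA_j|$ elements. So the uniform measure on $\cA_j$ equals $(1-\tau)\sigma*\upsilon^{*4}+\tau\sigma'$ for some probability measure $\sigma'$. Suppose that exactly $i$ of the four patterns omit $j$. Give the $j$th digit of $y_0$ the law $\sigma*\upsilon^{*i}$ if $i<4$, and the law $\sigma'$ if $i=4$. The last case has probability $\tau$, as required.
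\end{proof}

\subsection{A projection estimate}
For an interval $J$ of positions, let $u_{l,J}<b^{|J|}$ be the integer formed by the digits of $u_l$ in $J$. Given positive integers $T_1,T_2$, put
\[
Y=T_1u_1+T_2u_2,\qquad Y_J=T_1u_{1,J}+T_2u_{2,J}.
\]
We show that $Y$ can be given dimension close to $1$. As in \cite{NPS}, we combine the averaging argument behind Marstrand's projection theorem with submultiplicativity.

\begin{lemma}\label{lem:proj}
For every $\iota>0$ there are $T_1,T_2\in\mathbb N$ and $\eta>0$ such that, with probability $1-O(X^{-\eta})$, the patterns satisfy
\begin{align}
L^{-|\omega_l\cap J|}&\le X^\iota b^{-(1-c_0)|J|}\qquad(l=1,2),\label{eq:regular}\\
{\Pr}_\omega(Y_J=\tilde Y_J)&\le X^\iota b^{-|J|}\label{eq:projection}
\end{align}
for every interval $J$ of positions.
\end{lemma}

\begin{proof}
For large $b$ we have $(1-\tau^{1/4})\log L\ge(1-c_0)\log b$. So \eqref{eq:regular} follows from Hoeffding's inequality and a union bound over $J$.

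Let $\ell$ be a large constant, put $T_1=b^\ell$, and let $T_2$ range over $[T_1,2T_1)$. For a block $I$ of $\ell$ consecutive positions, put $p_I=\Pr_\omega(|Y_I-\tilde Y_I|\le T_1)$. Write $t_l=u_{l,I}-\tilde u_{l,I}$. The inequality $|T_1t_1+T_2t_2|\le T_1$ forces $|t_1|\le2|t_2|+1$. For given $t_1,t_2$ it holds for a proportion $O(1/(1+|t_2|))$ of the values $T_2$. If moreover $|t_2|<b^j$, then $|t_1|,|t_2|<b^{j+1}/2$. As $L<b/2$, both boxes then agree with their copies outside the lowest $j+1$ positions of $I$. Therefore
\[
\E_{T_2}\,p_I\ll b^{-\ell}\sum_{i=0}^{\ell}b^iL^{-S_i},
\]
where $S_i$ is the total number of elements of $\omega_1$ and of $\omega_2$ among the top $i$ positions of $I$.

We have $(\E S_i)\log L\ge i\log b$, and Doob's inequality gives $\E\max_i|S_i-\E S_i|\ll\sqrt\ell$. By Jensen's inequality we can thus fix $T_2$ with
\begin{equation}\label{eq:block}
\E\log(b^\ell p_I)\le C\sqrt\ell .
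\end{equation}
Here and in the rest of the proof, $C$ is independent of $\ell$.

Cut $J$ into blocks of length $\ell$ and a shorter remainder. Suppose $Y_J=\tilde Y_J$. Given all digits above a block $I$, the difference $Y_I-\tilde Y_I$ must lie in a specified interval of length $6T_1$, since the lower digits can compensate by at most $3T_1$. This has probability at most $Cp_I$, as one sees by cutting the line into intervals of length $T_1$ and applying Cauchy--Schwarz. Hence $\Pr_\omega(Y_J=\tilde Y_J)\le\prod_ICp_I$.

The variables $\log(Cb^\ell p_I)$ are independent and bounded. By \eqref{eq:block}, their mean is at most $\frac12\iota\ell\log b$ when $\ell$ is large. Hoeffding's inequality now gives \eqref{eq:projection}.
\end{proof}

\subsection{Distribution among cosets}
Until the end of \S\ref{sec:types} we work in one of two settings:
\[
r=1,\quad\tfrac12\le D\le X^{1/3};\qquad\text{or}\qquad r=2,\quad X^{1/3}\le D\le X^{2/3}.
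\]
All estimates are uniform in $D$. Put $M=X/D$ and $Q=X^r/M$, and let $\E_\bv$ denote the average over integer vectors $\bv\in(D,2D]^r$. The cube $[0,X)^r$ meets $O(Q)$ cosets of $\Z\bv$ in $\Z^r$, since each such coset has at least $M$ points in $[0,3X)^r$.

Let $\bu_l\in\Z^r$ have as its coordinates $r$ independent boxes with the same pattern $\omega_l$. Put $\bY=T_1\bu_1+T_2\bu_2$ and
\begin{align*}
K(\bv)&=X^rQ\,{\Pr}_\omega\big(\bu_1-\tilde\bu_1\in\Z\bv,\ \bY=\tilde\bY\big),\\
K_l(\bv)&=Q\,{\Pr}_\omega\big(\bu_l-\tilde\bu_l\in\Z\bv\big).
\end{align*}

\begin{lemma}\label{lem:flat}
For every $\kappa>0$ there are $T_1,T_2$ and $\eta>0$ such that, with probability $1-O(X^{-\eta})$, the patterns satisfy
\[
\E_\bv\,K(\bv)\mathbf 1\big(K(\bv)>X^\kappa\big)\ll X^{-\eta}.
\]
The same holds with any $K_l$ in place of $K$.
\end{lemma}

\begin{proof}
Choose $\iota>0$ with $10\iota+6\iota/\epsilon<\kappa$, and take $T_1,T_2$ and the patterns as in Lemma \ref{lem:proj}. Put $\lambda(t)=\Pr_\omega(u_1-\tilde u_1=t,\ Y=\tilde Y)$, and define $\lambda_J$ in the same way from the digits in $J$. Then
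\begin{equation}\label{eq:squares}
\widehat\lambda(\xi)=\sum_y\big|\E_\omega\,e(\xi u_1)\mathbf 1(Y=y)\big|^2\ge0,
\end{equation}
and \eqref{eq:regular} gives $\lambda_J(0)\le X^{2\iota}b^{-2(1-c_0)|J|}$. We claim that
\begin{equation}\label{eq:hybrid}
X^2\int_{\mathfrak M(H)}\widehat\lambda\ll X^{5\iota}H^{1/3-\epsilon}.
\end{equation}

Consider the arcs \eqref{eq:arcs}. Let $J_1$ consist of the lowest $N_1$ positions, $J_2$ of the highest $N_2$, and $J_0$ of the rest. Each value of $Y$ arises from $O(1)$ triples $(Y_{J_1},Y_{J_0},Y_{J_2})$. So \eqref{eq:squares} and Cauchy--Schwarz give
\[
\widehat\lambda(\xi)\ll\widehat\lambda_{J_1}(\xi)\,\widehat\lambda_{J_0}(0)\,\widehat\lambda_{J_2}(b^{N-N_2}\xi).
\]
The middle factor is $\ll X^\iota U^2B/X$ by \eqref{eq:projection}. The integral of the last factor over one arc is $\ll(B/X)\lambda_{J_2}(0)$. The first factor is a sum of squared moduli of trigonometric polynomials of length at most $U^2$. By the large sieve \cite[Theorem 7.7]{IK}, its maxima on the arcs have sum $\ll U^2\lambda_{J_1}(0)$. The product of these three bounds is $\ll X^{5\iota-2}(U^2B)^{2c_0}$. Summing over $U$ proves \eqref{eq:hybrid}.

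Next, $K(\bv)=X^rQ\sum_{|m|<M}\prod_i\lambda(mv_i)$. Majorize the cutoff on $m$ by a constant multiple of $\big(\frac{\sin(\pi m/2M)}{\pi m/2M}\big)^2$. Poisson summation gives
\[
K(\bv)\ll X^{2r}\int_{[0,1)^r}\prod_{i\le r}\widehat\lambda(\xi_i)\,\mathbf 1\big(\|\bv\cdot\xi\|\le1/M\big)\,d\xi .
\]
Put $H_0=X^{6\iota/\epsilon}$. By \eqref{eq:hybrid}, the region $\mathfrak M(H_0)^r$ contributes $o(X^\kappa)$ for every $\bv$.

Suppose instead that $H<\max_i\hgt_X(\xi_i)\le2H$, where $H_0\le H\le X^{1/2}$. By Lemma \ref{lem:count}, the proportion of $\bv$ with $\|\bv\cdot\xi\|\le1/M$ is
\[
\ll H^{-1}+D^{-1}+M^{-1}\ll H^{-2/3}.
\]
For $r=2$ the last step uses $D,M\ge X^{1/3}$. For $r=1$, note that if any such $\bv$ exists then $\hgt_X(\xi_1)\le2D$. The mean contribution of this region is therefore $\ll X^{10\iota}H^{-2\epsilon}$. Summing over dyadic $H$, we find that $K(\bv)$ is at most $o(X^\kappa)$ plus a nonnegative function of mean $O(X^{-\iota})$. This proves the claim for $K$.

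Since $\bY$ takes $O(X^r)$ values, Cauchy--Schwarz gives $K_1\ll K$. The claim for $K_1$ follows, and all the $K_l$ have the same law.
\end{proof}

\subsection{Thin sets}
Put $\Gamma(m)=(1,m,\dots,m^d)$. For $E\subset\Z$ let
\[
E^{[s]}=\Big\{\sum_{l=1}^sc_l\Gamma(m_l):m_l\in E,\ c_l\in\Z,\ |c_l|\le s\Big\}.
\]

\begin{definition}
A set $E\subset\Z$ is \emph{$(s,\kappa)$-thin} if $|E^{[s]}|\le M^\Delta X^{-\kappa}$. Given $\bv$, a set $\cB\subset\Z^r$ is $(s,\kappa)$-thin if $\{m:\bx+m\bv\in\cB\}$ is $(s,\kappa)$-thin for every $\bx\in\Z^r$.
\end{definition}

Translating $m$ acts on $\Gamma(m)$ by an invertible linear map, so translates of thin sets are thin.

We use Vinogradov's mean value theorem in its classical form \cite[Chapter 7]{Vau}. There is $s_0=s_0(d)$ such that, for $Z\ge1$,
\begin{equation}\label{eq:vmvt}
\#\Big\{|m_l|,|m_l'|\le Z:\sum_{l\le s_0}\Gamma(m_l)=\sum_{l\le s_0}\Gamma(m'_l)\Big\}\ll Z^{2s_0-\Delta}.
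\end{equation}

The next lemma moves thinness from one slope to another. It resembles the sum-difference inequalities of Katz and Tao \cite{KT}, but is much easier, because iterated sumsets appear on the right.

\begin{lemma}[Change of slope]\label{lem:slope}
Let $t_1,\dots,t_I$ be distinct integers, with $I>d$, and let $T_1,T_2\in\mathbb N$. There is $s$ such that, for every finite $\mathcal E\subset\Z^2$, the sets
\[
E_i=\{m+t_im':(m,m')\in\mathcal E\},\qquad E_*=\{T_1m+T_2m':(m,m')\in\mathcal E\}
\]
satisfy $|E_*^{[s_0]}|^{I-d}\le\prod_{i\le I}|E_i^{[s]}|$.
\end{lemma}

\begin{proof}
For each $z\in E_*^{[s_0]}$, fix a representation $z=\sum_lc_l\Gamma(T_1m_l+T_2m_l')$ with $(m_l,m'_l)\in\mathcal E$, and put
\[
Z_z(t)=\sum_lc_l\Gamma(m_l+tm_l').
\]
This is a vector of polynomials of degree at most $d$. Its value at $T_2/T_1$ is $(T_1^{-j}z_j)_j$, which determines $z$. To a tuple $(z^{(0)},\dots,z^{(I-d-1)})$ of elements of $E_*^{[s_0]}$ attach
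\[
W(t)=\sum_{0\le a<I-d}(T_1t-T_2)^aZ_{z^{(a)}}(t).
\]
The tuple can be recovered from $W$. Indeed, evaluating at $T_2/T_1$ gives $z^{(0)}$; we then subtract $Z_{z^{(0)}}$, divide by $T_1t-T_2$, and repeat. As $\deg W<I$, the values $W(t_1),\dots,W(t_I)$ determine $W$. Finally, $W(t_i)\in E_i^{[s]}$ once $s$ is large in terms of $s_0,I,T_1,T_2$ and the $t_i$.
\end{proof}

\begin{proposition}[Thin sets are unlikely]\label{prop:thin}
For every $\kappa>0$ there are $s\in\mathbb N$ and $\gamma>0$ such that all but a proportion $O(X^{-\gamma})$ of the vectors $\bv$ have the following property. For any choice of $(s,\kappa)$-thin sets $\cB(\omega_1,\omega_2)\subset\Z^r$,
\[
\Pr\big(\bu_1+\bu_2\in\cB(\omega_1,\omega_2)\big)\le X^{-\gamma}.
\]
\end{proposition}

\begin{proof}
Put $\kappa_1=\kappa/4s_0$, and take $T_1,T_2$ from Lemma \ref{lem:flat} with exponent $\kappa_1/4$. Choose $I>d$ with $2\Delta d/(I-d)\le\kappa/2$. Take $s$ from Lemma \ref{lem:slope} with $t_i=b^i$. If $\gamma$ is small, then by Lemma \ref{lem:flat} and Markov's inequality, all but a proportion $O(X^{-\gamma})$ of the $\bv$ satisfy
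\begin{equation}\label{eq:goodv}
\Pr\big(K(\bv)\le X^{\kappa_1/4}\big)\ge\tfrac34 .
\end{equation}
Fix such a $\bv$, and suppose that the conclusion fails for some choice of the sets $\cB$.

\emph{Step 1: covering $\bu_1+\bu_2$.} Our probability space is a product of $N$ copies of one finite space. Its $j$th coordinate records whether $j$ lies in $\omega_1$ and in $\omega_2$, and the $2r$ digits drawn at position $j$. In a product space, the points at Hamming distance at least $t$ from an event of probability $p$ have probability at most $p^{-1}e^{-t^2/N}$ \cite[Proposition 2.1.1]{Tal}. So with probability $1-o(1)$, we can reach the event $\bu_1+\bu_2\in\cB(\omega_1,\omega_2)$ by changing at most $t=3N\sqrt{\gamma\log b}$ coordinates.

In that case $\bu_1+\bu_2\in\cB(\omega_1',\omega_2')+\sum_j\mathbf h_jb^j$. Here each $\omega_l'$ differs from $\omega_l$ in at most $t$ places, and at most $t$ of the integer vectors $\mathbf h_j\in(-b,b)^r$ are nonzero. Given the patterns, this describes a list of at most $X^{\gamma'}$ thin sets, where $\gamma'\to0$ as $\gamma\to0$. Choose $\gamma$ so that $I\gamma'\le\kappa_1/2$.

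\emph{Step 2: covering $\bu_1+b^i\bu_2$.} Shifting the pattern and the digits of $\bu_2$ cyclically by $i\le I$ places preserves the measure. The shifted vector is $b^i\bu_2-(X-1)\mathbf z$ for some integer vector $\mathbf z\in[0,b^i)^r$. So for each $i\le I$ the patterns determine a list of $O(X^{\gamma'})$ thin sets, one of which contains $\bu_1+b^i\bu_2$ with probability $1-o(1)$. By \eqref{eq:goodv}, we can now fix patterns for which $K(\bv)\le X^{\kappa_1/4}$ and for which these $I$ events hold simultaneously with conditional probability at least $1/2$.

\emph{Step 3: changing the slope.} Fix two cosets of $\Z\bv$ with representatives $\bx_1,\bx_2\in[0,X)^r$, and a set $\cB_i$ from the $i$th list for each $i$. Let $\mathcal E$ be the set of integer pairs $(m,m')\in[-M,M]^2$ such that
\[
\bx_1+b^i\bx_2+(m+b^im')\bv\in\cB_i\qquad(1\le i\le I).
\]
Each $E_i$ is thin. Since $M\le X^2$, Lemma \ref{lem:slope} gives $|E_*^{[s_0]}|\le M^\Delta X^{-\kappa/2}$. By Cauchy--Schwarz and \eqref{eq:vmvt},
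\[
|E_*|^{2s_0}\ll|E_*^{[s_0]}|\,M^{2s_0-\Delta},\qquad\text{so}\qquad|E_*|\ll MX^{-\kappa_1}.
\]
If $\bu_1,\bu_2$ lie in the chosen cosets and $\bu_1+b^i\bu_2\in\cB_i$ for all $i$, then $\bY\in T_1\bx_1+T_2\bx_2+E_*\bv$.

Now sum over the cosets and the sets $\cB_i$. With probability at least $1/2$, the pair $(\bu_1+\Z\bv,\bY)$ lies in a set of size
\[
\ll Q^2X^{I\gamma'}MX^{-\kappa_1}\le X^rQX^{-\kappa_1/2}.
\]
Two independent copies of this pair agree with probability $K(\bv)/X^rQ$. So Cauchy--Schwarz gives $K(\bv)\gg X^{\kappa_1/2}$, a contradiction.
\end{proof}

\subsection{From thin sets to mean values}
For a probability measure $\nu$ on $\Z$, let $\nu_t$ be the law of $\sum_{l\le t}(\Gamma(m_l)-\Gamma(m_l'))$, where all variables are independent with law $\nu$. We use the flattening argument of Bourgain and Gamburd, in the form of the weighted Balog--Szemer\'edi--Gowers theorem \cite[Chapter 4]{Tao}.

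That theorem states the following. Let $\sigma$ be a symmetric, finitely supported probability measure on an abelian group, with $\|\sigma*\sigma\|_2\ge V^{-1}\|\sigma\|_2$ and $V\ge2$. Then there is a $V^{O(1)}$-approximate group $G$, with $|G|\le V^{O(1)}\|\sigma\|_2^{-2}$, a translate of which has $\sigma$-measure at least $V^{-O(1)}$. In particular $0\in G=-G$, and the $j$-fold sumset of $G$ has size at most $V^{O(j)}|G|$.

\begin{lemma}\label{lem:mean}
Given $s,\kappa,\gamma$ there is $s_1$ with the following property. Let $\nu$ be supported on $[-2M,2M]$, and suppose $\nu(E)\le X^{-\gamma/2}$ for every $(s,\kappa)$-thin set $E$. Then
\begin{equation}\label{eq:mean}
\|\nu_{s_1}\|_\infty\le X^{2\kappa}M^{-\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=X^{\gamma_1}$, with $\gamma_1$ small in terms of $s,\kappa,\gamma$, and put $s_1=2^{\lceil\Delta/\gamma_1\rceil}$. The support of $\nu_{s_1}$ has size $O(X^\Delta)$, so $\|\nu_{s_1}\|_2\gg X^{-\Delta/2}$. Hence some power of two $t\le s_1/2$ satisfies $\|\nu_{2t}\|_2\ge V^{-1}\|\nu_t\|_2$. Take $G$ as above for $\sigma=\nu_t$.

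Fixing all variables but $m_1$, we find $x$ such that $E=\{m:\Gamma(m)\in x+G\}$ has $\nu(E)\ge V^{-O(1)}>X^{-\gamma/2}$. So $E$ is not thin. But $E^{[s]}$ is covered by $2s^2+1$ translates of the $s^2$-fold sumset of $G$. Therefore
\[
M^\Delta X^{-\kappa}<|E^{[s]}|\le X^\kappa\|\nu_t\|_2^{-2}.
\]
To finish, note that $\|\nu_{s_1}\|_\infty\le\|\nu_{2t}\|_\infty\le\|\nu_t\|_2^2$.
\end{proof}

\section{Type I and Type II Sums}\label{sec:types}

Throughout this section $\kappa>0$ is small in terms of $d$.

\subsection{A bilinear estimate}
The next lemma is Vinogradov's bilinear argument, with \eqref{eq:mean} in place of his mean value theorem.

\begin{lemma}\label{lem:bilinear}
Let $\nu,\nu'$ be probability measures on $[-2M,2M]$ satisfying \eqref{eq:mean}. Let $g$ be a real polynomial of degree at most $d$ with $R_M(g)>X^{9\kappa}$. Then, whenever $|a|,|a'|\le1$,
\[
\Big|\sum_{m,m'}\nu(m)\nu'(m')a(m)a'(m')e(g(m+m'))\Big|\le X^{-\kappa/4s_1^2}.
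\]
\end{lemma}

\begin{proof}
Suppose not, and write $g(m)=\sum_j\beta_jm^j$. Then $g(m+m')=\Phi(\Gamma(m),\Gamma(m'))$, where
\[
\Phi(z,z')=\sum_{i+i'\le d}\binom{i+i'}i\beta_{i+i'}z_iz'_{i'}.
\]
Two applications of H\"older's inequality with exponent $2s_1$ give $\E\,e(\Phi(Z,Z'))\ge X^{-\kappa}$, where $Z,Z'$ are independent with laws $\nu_{s_1},\nu'_{s_1}$.

Let $W$ have independent coordinates, with $W_0=0$ and with $W_i$, $i\ge1$, the difference of two independent uniform integers in $[0,CM^i]$. For large $C$, \eqref{eq:mean} shows that the laws of $Z$ and $Z'$ are pointwise $O(X^{2\kappa})$ times the law of $W$. All three laws have nonnegative Fourier transforms. We may therefore replace first $Z$ and then $Z'$ by independent copies $W,W'$, obtaining $\E\,e(\Phi(W,W'))\gg X^{-5\kappa}$.

Fix $2\le j\le d$. Given $W'$, the average over $W$ is a product of factors in $[0,1]$, one for each coordinate. So it does not decrease if all coordinates but $W_1$ are set to zero. In the same way we then keep only $W'_{j-1}$. Thus
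\[
\E\min\big(1,(M^{j-1}\|j\beta_jW_1\|)^{-2}\big)\gg\E\,e(j\beta_jW_1W'_{j-1})\gg X^{-5\kappa}.
\]
Hence $\|j\beta_jz\|\le X^{3\kappa}M^{1-j}$ for $\gg X^{-5\kappa}M$ integers $z=O(M)$. By Lemma \ref{lem:count}, $j\beta_j$ has height $O(X^{5\kappa})$ at scale $M^jX^{-3\kappa}$. So $\hgt_{M^j}(\beta_j)\ll X^{8\kappa}$ for every $j\ge2$, a contradiction.
\end{proof}

Put $P_\bv(m)=P(mv_1)$ if $r=1$, and $P_\bv(m)=P(mv_1)-P(mv_2)$ if $r=2$.

\begin{lemma}\label{lem:dilates}
If $R_X(P)\ge X^{30ds_0\kappa}$, then $R_M(P_\bv)>X^{9\kappa}$ for all but a proportion $X^{-\kappa}$ of the vectors $\bv$.
\end{lemma}

\begin{proof}
Suppose not. By pigeonholing, there are $j\ge2$, $q\le X^{9\kappa}$ and $n_0$, with $n_0=0$ if $r=1$, such that
\[
\|q\alpha_j(n^j-n_0^j)\|\le X^{9\kappa}M^{-j}
\]
for $\gg X^{-10\kappa}D$ integers $n\in(D,2D]$. If $D\le X^{21s_0\kappa}$, then $r=1$, and the denominator $qn^j$ shows that $\hgt_{X^j}(\alpha_j)\ll X^{9\kappa}D^j$.

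Otherwise, consider the sums $t=\sum_{l\le s_0}(n_l^j-n_l'^{\,j})$ formed from these $n$. By \eqref{eq:vmvt}, summed over the possible values of the other power sums, each $t$ has $O(D^{2s_0-j})$ representations. So $\gg X^{-20s_0\kappa}D^j$ integers $t=O(D^j)$ satisfy $\|q\alpha_jt\|\ll X^{9\kappa}M^{-j}$. By Lemma \ref{lem:count}, $q\alpha_j$ has height $O(X^{20s_0\kappa})$ at scale $X^{j-9\kappa}$. Hence $\hgt_{X^j}(\alpha_j)\ll X^{(20s_0+9)\kappa}$.

The bound $R_M(P_\bv)\le X^{9\kappa}$ controls every nonlinear coefficient, so this argument applies to each $2\le j\le d$. This contradicts the hypothesis.
\end{proof}

\subsection{The estimates}
For $f$ supported on $[0,X)$, let $\cT_X(f)$ be the supremum of the quantities
\[
\sum_{n\le X^{1/3}}\Big|\sum_{m>xX/n}f(mn)\Big|\qquad\text{and}\qquad\Big|\sum_{D<n\le2D}\ \sum_{m>xX/n}a_ma'_nf(mn)\Big|
\]
over $0\le x\le1$, $X^{1/3}\le D\le X^{2/3}$ and $|a_m|,|a'_n|\le1$.

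\begin{proposition}\label{prop:types}
For every $\kappa_0>0$ there is $\eta>0$ such that $\cT_X(w\,e(P))\ll X^{-\eta}$ for every digit weight $w$ of length $N$ and every $P$ of degree at most $d$ with $R_X(P)\ge X^{\kappa_0}$.
\end{proposition}

\begin{proof}
Expanding the cutoff $mn>xX$ in linear phases costs a factor $O(N)$ and does not change $R_X(P)$. So we may sum over all $m\ge1$. We may also restrict $n$ to a dyadic range $(D,2D]$. Take $r=1$ for the first kind of sum and $r=2$ for the second.

Choose a small $\kappa\le\kappa_0/30ds_0$. Take $s,\gamma$ from Proposition \ref{prop:thin} and $s_1$ from Lemma \ref{lem:mean}. Call $\bv$ \emph{regular} if it has the property in Proposition \ref{prop:thin} and $R_M(P_\bv)>X^{9\kappa}$.

Write $w=|w|\chi$, where $\chi(n)=e(\sum_j\theta_jn_j)$. By Lemma \ref{lem:decomp} we have $w=\E\,w_*$, where $w_*$ is $\chi$ times the law of $y_0+u_1+\dots+u_4$ conditional on $y_0$ and the patterns. It suffices to bound the mean modulus of the sums formed with $w_*$. By the divisor bound, these sums are always at most $X^{o(1)}$. So we may discard any set of patterns whose probability is a negative power of $X$.

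Fix $y_0$ and the patterns. Put $\by=\bu_1+\bu_2$, $\by'=\bu_3+\bu_4$ and $\by_0=(y_0,\dots,y_0)\in\Z^r$. Let
\[
\Sigma(\bv)=\sum_{m\in\Z}w_*(mv_1)e(P_\bv(m))\quad\text{or}\quad\Sigma(\bv)=\sum_{m\in\Z}w_*(mv_1)\overline{w_*(mv_2)}e(P_\bv(m)),
\]
according as $r=1$ or $r=2$. For $r=1$ our sum is $\ll Q\,\E_\bv|\Sigma(\bv)|+D|w_*(0)|$, and the last term has mean $O(X^{-1/2})$. For $r=2$, Cauchy--Schwarz in $m\le M$ bounds the square of our sum by $O(Q\,\E_\bv|\Sigma(\bv)|)$. Since there are no carries, $\chi$ factors over the summands. So for some $|a|,|a'|\le1$,
\[
\Sigma(\bv)=\E_\omega\sum_m\mathbf 1(\by_0+\by+\by'=m\bv)\,a(\by)a'(\by')e(P_\bv(m)).
\]

Put $K_*=\max_{l\le4}K_l(\bv)$. By Cauchy--Schwarz, each of $\by,\by'$ lies in any given coset of $\Z\bv$ with probability at most $K_*/Q$. Call a coset \emph{bad} for $\by$ if the law of $\by$, conditioned on that coset, gives mass more than $X^{-\gamma/2}$ to some $(s,\kappa)$-thin set. Let $\pi$ be the $\Pr_\omega$-probability that $\by$ lies in a bad coset, and define $\pi'$ likewise for $\by'$. The union of one such thin subset from each bad coset is thin. So for regular $\bv$, Proposition \ref{prop:thin} shows that $\pi$ and $\pi'$ have mean at most $X^{-\gamma/2}$ over the patterns.

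Now condition on the cosets of $\by$ and $\by'$. A pair of cosets that contributes to $\Sigma(\bv)$ has representatives $\bx\in[0,X)^r$ and $\bx'=-\by_0-\bx$. Writing $\by=\bx+m_1\bv$ and $\by'=\bx'+m_2\bv$, we have $m=m_1+m_2$ and $|m_1|,|m_2|\le2M$. If $\bv$ is regular and neither coset is bad, then Lemmas \ref{lem:mean} and \ref{lem:bilinear} apply to the laws of $m_1$ and $m_2$. Summing over the cosets gives
\[
Q|\Sigma(\bv)|\le K_*\delta,\qquad
\delta=\begin{cases}\min(1,\pi+\pi'+X^{-\kappa/4s_1^2})&\text{if $\bv$ is regular},\\1&\text{otherwise}.\end{cases}
\]
By Proposition \ref{prop:thin} and Lemma \ref{lem:dilates}, the mean of $\delta$ over $\bv$ and the patterns is $O(X^{-\eta_1})$ for some $\eta_1>0$. Finally, apply Lemma \ref{lem:flat} to $K_1,\dots,K_4$ with exponent $\eta_1/2$. After discarding patterns of probability $O(X^{-\eta_2})$, for some $\eta_2>0$, we get
\[
Q\,\E_\bv|\Sigma(\bv)|\le X^{\eta_1/2}\,\E_\bv\delta+O(X^{-\eta_2}).
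\]
Averaging over $y_0$ and the patterns completes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

Write $S(w,P)=\sum_n\Lambda(n)w(n)e(P(n))$. We use Vaughan's identity \cite[Proposition 13.4]{IK} with both parameters equal to $X^{1/3}$. In its bilinear term, we estimate trivially the terms in which $m$ has more than $V$ divisors, using the moments of the divisor function. For $f$ supported on $[0,X)$, $V\ge1$ and $j\in\mathbb N$, this gives
\begin{equation}\label{eq:vaughan}
\sum_n\Lambda(n)f(n)\ll_jN^{O_j(1)}\Big(V\cT_X(f)+\|f\|_\infty\big(X^{1/3}+XV^{-j}\big)\Big).
\end{equation}
Together with Proposition \ref{prop:types}, this handles heights that are at least a power of $X$. Smaller heights need two further tools.

\subsection{A local approximant}\label{subsec:approx}
Let $R\ge1$ and $w(n)=\mu_N(n)e(\alpha n)$. Let
\[
P(n)=P_0(n)+P_\infty(n/X),
\]
where both polynomials have degree at most $d$, the coefficients of $P_0$ are rational with a common denominator $q_0\le R^d$, and those of $P_\infty$ have modulus at most $R$. Put $H=(RN)^{10(d+5)}$ and let $\ell$ be minimal with $2^\ell\ge H^{10}$. Assume that $N\ge4\ell$.

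Write $n=n_0+b^\ell n_1+b^{N-\ell}n_2$, with $0\le n_0,n_2<b^\ell$ and $0\le n_1<b^{N-2\ell}$. For $\rho\in\cR_H$ and real $\theta$, put
\begin{align*}
w_\rho(n)&=\mu_\ell(n_0)\mu_\ell(n_2)e\big(\alpha(n_0+b^{N-\ell}n_2)\big)\cdot b^{2\ell-N}e(-\rho b^\ell n_1),\\
F(\theta)&=\widehat\mu_{N-2\ell}\big(b^\ell(\alpha+\theta)\big).
\end{align*}
Thus $w_\rho$ is a digit weight whose middle digits are unrestricted.

\begin{proposition}\label{prop:approx}
With sums over $\rho\in\cR_H$,
\[
S(w,P)=\sum_\rho F(\rho)S(w_\rho,P)+O\Big(H^{-1/10}\Big(1+\sum_\rho|F(\rho)|\Big)\Big).
\]
\end{proposition}

\begin{proof}
Expand $e(P_0(n))$ in additive characters modulo $q_0$. Extend $e(P_\infty(x))$ from $[0,1]$ to an even function of period $2$. It has Lipschitz constant $O(R)$, so its Fourier coefficients have $\ell^1$ norm $O(R)$. Replace it by its Fej\'er mean of order $\lfloor H\rfloor$. On $[0,X)$ we obtain
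\[
e(P(n))=\sum_\zeta c_\zeta e(\zeta n)+O\Big(\frac{R\log H}H\Big),\qquad\sum_\zeta|c_\zeta|\ll R^{d+1},
\]
where each $\zeta$ is within $H/X$ of a multiple of $1/q_0$. This error is acceptable, because digit weights have $\ell^1$ norm $1$.

For each $\zeta$, write $\sum_n\Lambda(n)w(n)e(\zeta n)=\int_0^1\widehat w(\zeta+\xi)\widehat\Lambda(-\xi)\,d\xi$, and do the same for each $w_\rho$. By Lemma \ref{lem:minor}, we may restrict all these integrals to $\mathfrak M(H)$, since $R^{d+1}N^4H^{-1/5}\le H^{-1/10}$.

For $\xi\in\mathfrak M(H)$ we have $\theta:=\zeta+\xi\equiv\rho_1+\rho'+\beta\pmod1$, with $\rho_1\in\cR_H$, $b^\ell\rho'\in\Z$ and $|\beta|\le2H/X$. The outer digits contribute the same factor to $\widehat w(\theta)$ and to every $\widehat w_\rho(\theta)$. The middle digits contribute
\[
F(\theta)=F(\rho_1)+O(Hb^{-\ell})\qquad\text{and}\qquad\mathbf 1(\rho=\rho_1)+O(Hb^{-\ell}+H^4b^{2\ell-N})
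\]
respectively. As $|\cR_H|\le H^4$, it follows that $\widehat w(\theta)=\sum_\rho F(\rho)\widehat w_\rho(\theta)+O(H^{-5})$. This suffices, because $\int_{\mathfrak M(H)}|\widehat\Lambda|\ll H^2$.
\end{proof}

The summands now factor. We have $w_\rho(n)e(P(n))=X^{-1}f_1(n)f_2(n/X)$, where
\begin{equation}\label{eq:factor}
\begin{aligned}
f_1(n)&=b^\ell\mu_\ell(n_0)e\big((\alpha+\rho)n_0+P_0(n)-\rho n\big),&&n_0=n\bmod b^\ell,\\
f_2(x)&=b^\ell\mu_\ell(n_2)e\big((\alpha+\rho)b^{N-\ell}n_2+P_\infty(x)\big),&&n_2=\lfloor b^\ell x\rfloor .
\end{aligned}
\end{equation}
The function $f_1$ is periodic and $f_2$ is supported on $[0,1)$. The period and supremum of $f_1$, and the total variation of $f_2$, are all at most $H^{O(1)}$.

\subsection{A change of scale}

\begin{lemma}\label{lem:scale}
Let $f_1$ have period $q$, and let $f_2:\mathbb R\to\mathbb C$ be supported on $[0,1)$. Suppose that $q$, $\|f_1\|_\infty$ and the total variation of $f_2$ are at most $W$, where $W\ge2$. Put $f^{Y}(n)=Y^{-1}f_1(n)f_2(n/Y)$. If $W^{100}\le X'\le X$, then
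\[
\cT_X(f^X)\ll N\big(\cT_{X'}(f^{X'})+W^{-1}\big).
\]
\end{lemma}

\begin{proof}
Fix the cutoff $x$ and absorb it into $f_2$. For $D,M\ge X'^{1/3}$, we claim that
\[
\sup_{|a|,|a'|\le1}\Big|\sum_{D<n\le2D}\sum_{m\le M}a_ma'_nf^{DM}(mn)\Big|
\]
is within $O(W^{-1})$ of
\[
\sup_{|a|,|a'|\le1}\big|\E\,a(t,y)a'(t',y')f_1(tt')f_2(yy')\big|.
\]
Here $t,t'\in\Z/q\Z$, $y\in[0,1]$ and $y'\in[1,2]$ are independent and uniform.

To see this, cut $(0,M]$ into blocks of length $q$. We can then couple a uniform integer $m\le M$ with $(t,y)$ so that $m\equiv t\pmod q$ and $|m/M-y|\le q/M$, except with probability $O(q/M)$. Couple $n$ with $(t',y')$ in the same way, independently. Since $yy'$ has bounded density,
\[
\E\,\big|f_1(mn)f_2(mn/DM)-f_1(tt')f_2(yy')\big|\ll W^3X'^{-1/3}.
\]
Test functions pass from either model to the other by conditional expectation. This proves the claim.

Comparing with $D=M=X'^{1/2}$ bounds the bilinear sums at scale $X$. It also bounds each dyadic part of the Type I sum with $n>X'^{1/3}$. For $n\le X'^{1/3}$ and $Y\in\{X,X'\}$, Riemann sums give
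\[
\sum_{m\ge1}f^Y(mn)=\frac1n\,\E_tf_1(tn)\int f_2+O(W^3/Y).
\]
So the remaining part of the Type I sum is at most $\cT_{X'}(f^{X'})+O(W^{-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}
Put $R=R_X(P)$, so that $R\le X^{d/2}$. We distinguish three ranges, in terms of a small constant $\eta_0$ and a large constant $A\ge1$ chosen in the second range.

\emph{The range $R\ge X^{\eta_0}$.} Apply Proposition \ref{prop:types} and \eqref{eq:vaughan} to $f=\mu_Ne(P)$, with $V=X^{\eta/2}$ and $j$ large. This saves a power of $X$, and hence of $R$.

In the other two ranges, discard $\alpha_0$ and move the linear term into $w$ by taking $\alpha=\alpha_1$. For $j\ge2$, write $\alpha_j=a_j/q_j+\beta_j/X^j$ with $(a_j,q_j)=1$ and $\hgt_{X^j}(\alpha_j)=q_j\max(1,|\beta_j|)$. We are then in the setting of \S\ref{subsec:approx}, with $P_0(n)=\sum a_jn^j/q_j$ and $P_\infty(x)=\sum\beta_jx^j$.

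\emph{The range $N^A\le R\le X^{\eta_0}$.} Here $H\le R^{20(d+5)}$. Apply Lemma \ref{lem:scale} to \eqref{eq:factor}, with $W$ a large fixed power of $R$ and with $X'$ the least power of $b$ exceeding $W^{100}$. If $\eta_0$ is small, then $X'\le X$ and $N\ge4\ell$. We have $f^{X'}=w'e(P')$, where $w'$ is a digit weight on $[0,X')$ and $P'(n)=P_0(n)+P_\infty(n/X')$.

We check that $R_{X'}(P')\ge R$. Suppose $q\le R$ and $\|q(a_j/q_j+\beta_j/X'^j)\|\le R/X'^j$. Then $\|qa_j/q_j\|<1/q_j$, so $q_j\mid q$. Such a $q$ gives no smaller height than $q_j$ does.

Since $X'\le R^{O(1)}$, Proposition \ref{prop:types} applies at scale $X'$ and saves a power of $R$. Use Lemma \ref{lem:scale}, and then \eqref{eq:vaughan} with $V$ a small power of $R$ and $j$ large, noting that $\|f^X\|_\infty\le W^2/X$. We obtain
\[
S(w_\rho,P)\ll N^{C_1}R^{-c_1},
\]
with $c_1,C_1>0$ independent of $\eta_0$ and $A$.

Now fix $J$ so large that the first bound of Lemma \ref{lem:middle} is $O(\min(R^{c_1/2},H^{1/20}))$. If $\eta_0$ is small enough, that lemma applies to $\mu_{N-2\ell}$, and so bounds $\sum_\rho|F(\rho)|$. Proposition \ref{prop:approx} gives
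\[
S(w,P)\ll N^{C_1}R^{-c_1/2}+H^{-1/20}.
\]
This is sufficient once $A\ge4C_1/c_1$.

\emph{The range $R\le N^A$.} Now $H\le N^{O(1)}$. Lemma \ref{lem:middle} applies with $J\gg N/\log N$, and gives $\sum_\rho|F(\rho)|\ll1$. Write $P_0=P_b+P_c$, where the denominators of $P_b$ divide a power of $b$ and those of $P_c$ are coprime to $b$. Then $f_1$ has a period $b^\ell q'\le N^{O(1)}$ with $(q',b)=1$. The Siegel--Walfisz theorem, partial summation and the Chinese remainder theorem give
\begin{equation}\label{eq:three}
S(w_\rho,P)=I_\infty I_bI_c+O(H^{-1}),
\end{equation}
where $I_\infty=\int_0^1f_2$ and
\[
I_b=\frac b{\phi(b)}\sum_{(n,b)=1}\mu_\ell(n)e\big((\alpha+\rho)n+P_b(n)\big),\qquad
I_c=\frac1{\phi(q')}\sum_{n\in(\Z/q'\Z)^*}e\big(P_c(n)-\rho n\big).
\]
Each factor is $O(1)$, so it suffices to save a power of $R$ in one of them. We may assume that $R$ is large. Choose $j$ with $q_j\max(1,|\beta_j|)=R$. Let $\ell'\le\ell$ be minimal with $2^{\ell'}\ge R^{2d}$, and put $X'=b^{\ell'}\le R^{O(1)}$. The term $n=1$ of the Type I estimate in Proposition \ref{prop:types} shows that
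\begin{equation}\label{eq:short}
\sum_nw'(n)e(g(n))\ll R^{-c}
\end{equation}
for every digit weight $w'$ of length $\ell'$ and every $g$ of degree at most $d$ with $R_{X'}(g)\ge R^{1/3}$. At least one of the following three cases occurs.

(a) We have $|\beta_j|\ge R^{1/3}$. In $I_\infty$, replace $P_\infty(x)$ by $P_\infty(\lfloor X'x\rfloor/X')$, with error $O(R/X')$. The lower digits then factor out. What remains is a sum \eqref{eq:short} with $g(n)=P_\infty(n/X')$, and $R_{X'}(g)\ge|\beta_j|$.

(b) The part of $q_j$ composed of primes dividing $b$ is at least $R^{1/3}$. The value $e(P_b(n))$ depends only on $n\bmod X'$, so the higher digits factor out of $I_b$. Expand the condition $(n,b)=1$ in additive characters modulo $b$, and apply \eqref{eq:short} with $g=P_b$.

(c) The part of $q_j$ coprime to $b$ is at least $R^{1/3}$. Let $q\ge R^{1/3}$ be the least common denominator of the coefficients of $P_c(n)-\rho n$. Hua's estimate \cite[Theorem 7.1]{Vau} bounds the complete sum of a polynomial phase with this denominator by $q^{1-1/d+o(1)}$. The same bound holds for the sum over units. Indeed, both sums factor over the prime powers dividing $q$, and substituting $n=pn'$ lowers a denominator by a factor of at most $p^d$. Hence $I_c\ll q^{-1/2d}$.

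Proposition \ref{prop:approx} now gives $S(w,P)\ll R^{-c}$, and the theorem is proved.\qed

\subsection{Proof of Theorem \ref{thm:ud}}\label{subsec:ud}
Proposition \ref{prop:approx}, formula \eqref{eq:three} and the bound $\sum_\rho|F(\rho)|\ll1$ hold for any fixed $P_0$ and $P_\infty$, including ones with linear terms. We take $R$ to be a suitable constant. Note that $H$ and $\ell$ still tend to infinity with $N$.

\begin{proof}[Proof of Lemma \ref{lem:local}]
By uniform approximation, we may assume that $G(x)=e(hx/2)$ with $h\in\Z$. Take $\alpha=0$, $P_0(n)=an/m$ and $P_\infty(x)=hx/2$. By the second part of Lemma \ref{lem:middle}, only $\rho=0$ contributes in the limit. For this term $F(0)=1$ and $I_\infty\to\int G\,d\mu_\infty$. Write $m=m_bm_c$, where $m_b$ divides a power of $b$ and $(m_c,b)=1$. Orthogonality in $a$ gives the stated limit, with
\[
\mathfrak s_{m,t}=\frac{\mathbf 1((t,m_c)=1)}{\phi(m_c)}\cdot\frac b{\phi(b)}\,\mu_\ell\big(\{n:(n,b)=1,\ n\equiv t\ (\mathrm{mod}\ m_b)\}\big).
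\]
The right side is the same for all $\ell\ge m$, and the positivity criterion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ud}]
We claim that, for every continuous $G$,
\begin{equation}\label{eq:smooth}
\sum_n\Lambda(n)\mu_N(n)e(P(n))G(n/X)\to0 .
\end{equation}
Again we may take $G(x)=e(hx/2)$. If some $\alpha_j$ with $j\ge2$ is irrational, then $R_X(P)\to\infty$ and Theorem \ref{thm:weyl} applies.

Otherwise $\alpha_1$ is irrational, and we argue as in \cite{Bur}. Take $\alpha=\alpha_1$, let $P_0$ be the nonlinear part of $P$, and let $P_\infty(x)=hx/2$. By case (c) above, $I_c$ tends to zero as the denominator of $\rho$ grows, uniformly in $N$. For each fixed $\rho$, the irrational number $\alpha+\rho$ has infinitely many pairs of unequal adjacent digits. Factoring out the boundedly many digits that determine $e(P_b(n))$ and $(n,b)$, we see from \eqref{eq:changes} that $I_b\to0$. Since $\sum_\rho|F(\rho)|\ll1$, this proves \eqref{eq:smooth}. The case $G=1$ is the first assertion of the theorem.

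The measure $\mu_\infty$ has no atoms. So Lemma \ref{lem:local} lets us replace $G$ in \eqref{eq:smooth} by the indicator of $[0,x]$, uniformly in $x$. Proper prime powers, and integers $n\le X/N^2$, make up $o(|\cA|^N/N)$ elements of $\cC_N$. For the remaining primes, $\log p\sim\log X$. Therefore
\[
\sup_x\Big|\sum_{p\in\cC_N,\ p\le x}e(P(p))\Big|=o(|\cA|^N/N).
\]
The set $\cA$ contains an interval of length at least $b^{11/12}$, and hence a digit coprime to $b$. So $\mathfrak s_{1,0}>0$, and $\cC_N$ contains $\gg|\cA|^N/N$ primes.

The sets $\cC_N$ are nested if $0\in\cA$, and disjoint otherwise. In either case, it follows that the mean of $e(P(p))$ over $p\in\PC\cap[1,x]$ tends to zero as $x\to\infty$. The same holds for every nonzero integer multiple of $P$, and Weyl's criterion completes the proof.
\end{proof}

\end{document}
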